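\documentclass[11pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title{On forward splitting methods of arbitrary order\\ with polynomially many stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting methods with complex coefficients can be applied to irreversible problems provided that the coefficients stay in a sector around the positive real axis. We prove that, for any number $m$ of operators, any order $p$ and any angle $\theta>0$, there is a method of order $p$ with all its coefficients in the sector $|\arg z|<\theta$ and with at most $(mp/\theta)^C$ stages, where $C$ is an absolute constant. Polynomial growth in $p$ and in $1/\theta$ is unavoidable. The methods can be taken alternating-conjugate. For diffusion equations with an analytic potential, they reach accuracy $\epsilon$ in operator norm with a number of forward flows that is polynomial in $\log(1/\epsilon)$.
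\end{abstract}

\section{Introduction}\label{sec.1}

A splitting method approximates the flow of $\dot u=Mu$, with $M=A_1+\cdots+A_m$, by a product of flows of the individual parts,
\begin{equation}\label{method}
 \Psi_h=\prod_{j=1}^{s}\e^{hc_{j1}A_1}\,\e^{hc_{j2}A_2}\cdots\e^{hc_{jm}A_m}.
\end{equation}
Each of the $s$ groups of exponentials is called a \emph{stage}, and products are written from left to right. The method is of \emph{order} $p$ if the expansions of $\Psi_h$ and $\e^{hM}$ in the non-commuting variables $A_k$ agree up to and including $h^p$. Such schemes are a standard tool for ordinary and partial differential equations; see \cite{BCM} for a survey.

Two difficulties appear when the order is raised. The first is the cost: the number of order conditions grows exponentially with $p$, and so does the number of stages in the classical recursions \cite{Suzuki,Yoshida}. The second is stability: with real coefficients, order three already forces backward steps \cite{Sheng,Suzuki}, and these are not defined for parabolic equations.

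Complex coefficients with positive real part were introduced in \cite{CCDV,HO} to overcome the second difficulty, and methods up to order 14 were obtained there. In \cite{BCCM} it is shown that this is the limit of the recursive technique when it starts from order two. That paper reaches order 16 by other means, reaches order 44 when the sign condition is imposed on one of two operators, and asks about arbitrary order. It also observes that a complex diffusion coefficient, as in the Ginzburg--Landau equation, confines the coefficients to a smaller sector. Beauchard, Busnot Laurent and Marbach \cite{BLM} have since obtained methods of every order with positive coefficients for one operator and unrestricted complex coefficients for the other. The first open problem they list is whether every order can be reached with all coefficients of positive real part. In a complementary direction, Bernier, Blanes, Casas and Escorihuela-Tom\`as \cite{BBCE} show that following a method by its complex conjugate gives good long time behavior on linear problems. They construct such \emph{alternating-conjugate} schemes and count their stages up to order 8.

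On the first difficulty, Murota, Dai and Koczor \cite{MDK} have recently shown that a unitary flow can be approximated to accuracy $\epsilon$ with a number of exponentials polynomial in $\log(1/\epsilon)$. Their formula alternates approximations of the flow with their inverses, so it relies on large backward steps.

This leaves a natural question: can both difficulties be removed at once? In this work we show that they can. Every order is attained in every sector, and the number of stages is polynomial in the order, in the number of operators and in the inverse of the angle. In particular, this answers the question of \cite{BLM} in the affirmative.

Some ingredients have antecedents. Our Lemma~\ref{lem:orbit} extends the polygon cancellation of \cite{MDK}, which is itself related to Uhrig's dynamical decoupling \cite{Uhrig,YL}. It can also be seen as a version with many factors of the cyclic shift argument of \cite{BBCE}. The pairing of mirror nodes, and the use of smoothly varying steps to make a discrete parameter continuous, also occur in \cite{MDK}. That perturbations with only positive frequencies leave a spectrum unchanged goes back to Gasymov \cite{Gasymov}. The main new point is a way of reproducing backward steps by forward ones at polynomial cost.

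The paper is organized as follows. Section~\ref{sec.2} states the main theorem and derives its consequences. Section~\ref{sec.3} contains exact identities for products with unrestricted coefficients, and section~\ref{sec.4} an averaging lemma. The schemes are constructed in section~\ref{sec.5}. Section~\ref{sec.6} collects some final comments, and the lower bound is proved in the Appendix.

\section{Methods in a thin sector and their properties}\label{sec.2}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For all integers $m,p\ge2$ and all $\theta\in(0,\pi/2)$, there is a method \eqref{method} of order $p$ such that
\[
 c_{jk}\ne0,\quad |\arg c_{jk}|<\theta\quad\mbox{for all } j,k,
 \qquad\mbox{and}\qquad s\le (mp/\theta)^C .
\]
Conversely, a method of order $p\ge3$ with coefficients in this sector has $s\ge\max\{p/2,\,1/(9\theta)\}$.
\end{theorem}

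Thus, for fixed $m$ and $p\ge3$, the least number of stages is bounded above and below by powers of $p/\theta$. If each $A_k$ generates a holomorphic semigroup that is contractive in the sector, then $\Psi_h$ is a contraction for every $h>0$. The following three corollaries concern the methods $\Psi_h=\Psi^{[p]}_h$ of the theorem. We prove them first.

\begin{corollary}\label{cor:ac}
The scheme $S_h=\Psi_{h/2}\widetilde\Psi_{h/2}$, where $\widetilde\Psi$ has the complex conjugate coefficients, is an alternating-conjugate method of order $p$. It has at most $2(mp/\theta)^C$ stages and its coefficients lie in the same sector.
\end{corollary}

\begin{proof}
The order conditions are polynomial equations with rational coefficients, so $\widetilde\Psi$ is of order $p$ as well.
\end{proof}

The results of \cite{BBCE} apply to $S_h$. For instance, if the $A_k$ are skew-Hermitian matrices and $M$ has simple eigenvalues, then $S_h$ is similar to a unitary matrix for small $h$ \cite[Theorem 3.2]{BBCE}.

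A high order would be of little use if the error constants grew quickly with $p$. The sector condition prevents this.

\begin{corollary}\label{cor:bounded}
Let the $A_k$ be bounded operators and put $x=|h|\sum_k\|A_k\|/\cos\theta$. Then
\[
 \|\Psi_h-\e^{hM}\|\le 2\,\e^{x}\frac{x^{p+1}}{(p+1)!}.
\]
In particular, the error is at most $2\e^{-p/2}$ if $p\ge 8x$.
\end{corollary}

\begin{proof}
Consistency gives $\sum_jc_{jk}=1$, hence $\sum_j|c_{jk}|\le1/\cos\theta$. The terms of degree $r$ in $\Psi_h$ and in $\e^{hM}$ therefore have norm at most $x^r/r!$, and they agree for $r\le p$.
\end{proof}

\begin{corollary}\label{cor:heat}
On $L^2(\mathbb{T}^d)$, let $A_1=\mu\Delta$ with $\Re\mu>0$, and let $A_2$ be multiplication by a real-analytic, possibly complex-valued, function $V$. Fix $h>0$ and $\theta<\pi/2-|\arg\mu|$. There are constants $C',c>0$ such that, for all $p\ge2$,
\[
 \big\|\Psi^{[p]}_h-\e^{h(A_1+A_2)}\big\|_{L^2\to L^2}\le C'\e^{-c\sqrt p}.
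\]
Hence accuracy $\epsilon$ is reached, for all data of unit $L^2$ norm, with $\mathcal{O}(\log^{2C}(1/\epsilon))$ forward flows.
\end{corollary}

\begin{proof}
We may take $h=1$ and $p$ large. Choose $\rho>0$ with $b=\sum_k|\widehat V_k|\e^{\rho|k|}<\infty$, and put $\kappa=|\mu|\cos(|\arg\mu|+\theta)$. For $K\ge\rho/\kappa$ let $\langle k\rangle=\min(|k|,K)$, and let $A_1^K$ be the Fourier multiplier $-\mu\langle k\rangle^2$. We use the norms $\|u\|_\sigma^2=\sum_k\e^{2\sigma\langle k\rangle}|\widehat u_k|^2$.

Since $\langle k\rangle$ is $1$-Lipschitz, $A_2$ has norm at most $b$ for $\|\cdot\|_\sigma$ whenever $|\sigma|\le\rho$. For $a$ in the sector and $t=\Re a$,
\[
 \|\e^{aA_1}u\|_{\sigma+\rho t}\le\e^{t\rho^2/(4\kappa)}\|u\|_\sigma ,
\]
and the same holds for $A_1^K$. The difference of the two flows acts only on $|k|>K$. Hence, if $t'+t+t''=1$,
\[
 \|(\e^{aA_1}-\e^{aA_1^K})u\|_{-\rho t'}\le2\e^{-\rho K(1-t)-\kappa tK^2}\|u\|_{\rho t''}\le 2\e^{-\rho K}\|u\|_{\rho t''}.
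\]
Replace $A_1$ by $A_1^K$ in $\Psi_1$, one factor at a time. Take for $t'$ and $t''$ the sums of the $\Re c_{j1}$ to the left and to the right of that factor. The estimates above show that $\Psi_1$ changes by $\mathcal{O}(s\,\e^{-\rho K})$ in total. The same argument, applied to each term of the Dyson series in $A_2$, shows that the exact flow changes by $\mathcal{O}(\e^{-\rho K})$. Finally, take for $K$ a small multiple of $\sqrt p$ and apply Corollary~\ref{cor:bounded} to $A_1^K$ and $A_2$.
\end{proof}

\paragraph{Idea of the proof.}
Put $v_*=1-1/p$ and
\begin{equation}\label{pole}
 \delta(v)=p^2(v-v_*)(v^{-1}-v_*),\qquad a(v)=(v/v_*)^p .
\end{equation}
These functions have three properties:
\begin{equation}\label{poleprop}
\begin{aligned}
 &\delta(v)\in[1,4p^2]\ \mbox{ and }\ |a(v)|\le4\quad\mbox{for }|v|=1;\\
 &\delta(v_*)=0\ \mbox{ and }\ a(v_*)=1;\\
 &a(v)\,\delta(v)^r\ \mbox{ is a polynomial for }0\le r\le p .
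\end{aligned}
\end{equation}
Perturb a long Lie--Trotter product by small pulses, with amplitudes proportional to $a(v)$ and separations proportional to $\delta(v)$. On the unit circle this is a forward method. Up to order $p$ it depends polynomially on $v$, so a non-commutative mean value property lets us reproduce its value at $v_*$. At that point all the pulses are simultaneous, and they can form products with coefficients of any sign. A second use of \eqref{pole} spreads such a correction uniformly in time and cancels the splitting error. An exponentially small defect remains, and it is removed exactly in a last step.

\section{Products with unrestricted coefficients}\label{sec.3}

\subsection{Notation}

We work in the free associative complex algebra generated by $A_1,\ldots,A_m$, modulo all monomials of degree greater than $p$. Let $\m$ be the ideal of elements without constant term, and let $\G$ be the group $1+\m$. The maps $\exp$, $\log$ and $(g,\tau)\mapsto g^\tau=\exp(\tau\log g)$ are polynomial. The dilation $D_t$ is the algebra homomorphism $A_k\mapsto tA_k$. A method is of order $p$ exactly when $\Psi_1=\e^M$ in $\G$.

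A \emph{word} is a product of factors $\e^{cA_k}$ with $c\in\C$. Its \emph{length} is the number of factors, its \emph{height} is $\max|c|$, and its \emph{cost} is its length plus $\sum|c|$. An element of $\G$ has cost at most $K$ if it equals a word of cost at most $K$.

A polynomial map into $\G$ has \emph{weight} at most $d$ if its homogeneous component of degree $r$ is a polynomial of degree at most $dr$, for every $r$. This property is preserved by products, inverses and fixed powers. Degree at most $d$ implies weight at most $d$, which in turn implies degree at most $dp$.

\subsection{Products along closed orbits}

\begin{lemma}\label{lem:orbit}
Let $\omega=\e^{2\pi i/n}$.
\begin{itemize}
\item[(i)] If $F:\C\to\G$ has weight at most $d$, $F(0)=1$ and $n>dp$, then $\prod_{j=0}^{n-1}F(\omega^jy)=1$ for all $y$.
\item[(ii)] Let $F(\zeta,y)$ take values in $\G$. Suppose that its component of degree $r$ is a combination of monomials $\zeta^\alpha y^\beta$ with $|\alpha|\le dr$ and $0\le\beta\le dr$. Let $k=dp+1$ and $n>dp(k+1)$. If $\prod_{j=0}^{n-1}F(\omega^j\zeta,\omega^{kj}y)=1$ at one point of $\C^*\times\C$, then this holds at every point.
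\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the rotation $y\mapsto\omega y$ in (i), and $(\zeta,y)\mapsto(\omega\zeta,\omega^ky)$ in (ii). In both cases $\mathcal R$ fixes no non-constant monomial with exponents at most $dp$ in modulus. We look for a $\G$-valued map $P$ of the same class as $F$, and a constant $g\in\G$, such that $PF=g\,(P\circ\mathcal R)$. In degree $r$ this equation reads
\[
 P_r\circ\mathcal R-P_r+g_r=F_r+\sum_{0<l<r}\big(P_lF_{r-l}-g_l\,P_{r-l}\circ\mathcal R\big).
\]
Take for $g_r$ the constant term of the right-hand side, and solve for $P_r$ monomial by monomial. Since $\mathcal R^n$ is the identity, the product along an orbit equals $P^{-1}g^nP$. It is therefore trivial everywhere or nowhere. In (i) it is trivial at $y=0$.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $F:\C\to\G$ have weight at most $d\ge1$, and let $n=dp+1$, $v_0\in\C$ and $\varrho>0$. Suppose that $F(v)$ is a word of length at most $\ell$ and height at most $H$ whenever $\varrho/n\le|v-v_0|\le3\varrho$. Then, for $|v-v_0|\le\varrho$, it is a word of length at most $2n\ell$ and height at most $H$.
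\end{lemma}

\begin{proof}
Write $v-v_0=|v-v_0|\nu$ with $|\nu|=1$. Put $v'=v+\varrho\nu$ and $y_j=v'-\varrho\nu\omega^j$. Then $y_0=v$, while $v'$ and $y_1,\ldots,y_{n-1}$ lie in the annulus, because $\Re(1-\omega^j)\ge0$ and $|1-\omega^j|\ge4/n$. By Lemma~\ref{lem:orbit}(i), $\prod_{j=0}^{n-1}\big(F(v')^{-1}F(y_j)\big)=1$. Solve this identity for $F(y_0)$.
\end{proof}

\subsection{Flows, logarithms and powers}

The next lemma recovers a one-parameter group from any curve tangent to it.

\begin{lemma}\label{lem:flow}
There are at most $2p^6$ complex numbers $\gamma_i$, depending only on $p$ and satisfying $|\gamma_i|\le p^3$, such that
\[
 \exp(\Gamma_1)=\prod_i\Gamma(\gamma_i)
 \qquad\mbox{for every }\ \Gamma(z)=1+\sum_{r=1}^pz^r\Gamma_r\ \mbox{ with }\ \Gamma_r\in\m^r .
\]
\end{lemma}

\begin{proof}
Let $[r]_q=1+q+\cdots+q^{r-1}$. Define $E_q(x)=\sum_{r=0}^px^rE_r(q)$ by $E_0=1$ and
\[
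 [r]_q\,E_r=\sum_{l=1}^r(q-1)^{l-1}E_{r-l}\,\Gamma_l .
\]
Then $E_r\in\m^r$, and
\begin{equation}\label{qexp}
 E_q(qx)=E_q(x)\,\Gamma\big((q-1)x\big),\qquad E_1(x)=\exp(x\Gamma_1),
\end{equation}
where in the second identity the subscript is $q=1$. By induction, the rational function $E_r(q)$ is bounded as $q\to\infty$, and its denominator divides $[1]_q\cdots[r]_q$. Put $b(q)=q\,[1]_q\cdots[p]_q/p!$. This polynomial has degree at most $p^2$, satisfies $b(0)=0$ and $b(1)=1$, and has modulus at most $1$ on the unit circle.

Choose a prime $n\in(p^3,2p^3]$, and let $\omega=\e^{2\pi i/n}$ and $x=1/(1-\omega)$. The map
\[
 F(q)=E_q\big(b(q)x\big)^{-1}E_q\big(\omega\, b(q)x\big)
\]
is a polynomial of weight at most $p^2$, with $F(0)=1$ and $F(1)=\exp(-\Gamma_1)$. Lemma~\ref{lem:orbit}(i) gives $\exp(\Gamma_1)=\prod_{j=1}^{n-1}F(\omega^j)$. For $q=\omega^j$ we have $\omega=q^{n_j}$ with $1\le n_j<n$, so that \eqref{qexp} yields
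\[
 F(q)=\prod_{l=0}^{n_j-1}\Gamma\big((q-1)q^l\,b(q)x\big).
\]
There are $n(n-1)/2$ factors in all, and each argument has modulus at most $2|x|\le n/2$.
\end{proof}

A \emph{representation} of $V\in\m$ is an identity
\begin{equation}\label{rep}
 V=\sum_i d_i\,g_iA_{k_i}g_i^{-1},
\end{equation}
where $d_i\in\C$ and the $g_i$ are words. It has \emph{size} $(\alpha,\beta)$ if $\sum_i(1+\mathrm{cost}\,g_i)\le\alpha$ and $\sum_i|d_i|\le\beta$.

\begin{lemma}\label{lem:power}
Let $g$ be a word of length $\ell$ and height $H$. Then $\log g$ has a representation with at most $2p^3\ell$ terms, in which the $g_i$ have length at most $p\ell$ and height at most $H$, and $\sum|d_i|\le2p\ell H$. For every $\tau\in\C$, the power $g^\tau$ is a word of height at most $H(1+2p^4\ell|\tau|)$ and of length at most $(p\ell)^{\mathcal{O}(1)}$, independently of $\tau$.
\end{lemma}

\begin{proof}
Let $g_t=D_tg$ and $\Omega(n,t)=\big(\partial_t(g_t^{\,n})\big)g_t^{-n}$. This is a polynomial of degree at most $p$ in $n$, and $\partial_n\Omega(0,t)=\partial_t\log g_t$. The central difference formula gives
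\[
 \partial_t\log g_t=\sum_{n=1}^p\frac{(-1)^{n+1}(p!)^2}{n\,(p-n)!\,(p+n)!}\big(\Omega(n,t)-\Omega(-n,t)\big),
\]
and the $n$th coefficient has modulus at most $1/n$. Integrate over $t\in[0,1]$ with the $p$-point Gauss rule, which is exact here. For integer $n$, the product rule writes $\Omega(n,t)$ in the form \eqref{rep}, with $|n|\ell$ terms and $|d_i|\le H$. This proves the first claim. For the second, apply Lemma~\ref{lem:flow} to $\Gamma(z)=\prod_i g_i\,\e^{z\tau d_iA_{k_i}}g_i^{-1}$, for which $\Gamma_1=\tau\log g$.
\end{proof}

\section{Averaging over a circle}\label{sec.4}

\subsection{Exponentially small defects}

Put $\eta=\theta/7$. Let $L\ge\max(m,p,1/\eta)$ be a large integer, to be fixed at the end of the proof, and let $\eps=\e^{-L}$. A quantity is \emph{moderate} if it is at most $L^{\mathcal{O}(1)}$. In each statement below, the exponents in the conclusion and the required lower bound on $L$ depend only on the exponents in the hypotheses. The statements are nested a bounded number of times, so in the end all these constants are absolute.

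We need to remember the algebraic origin of a small error, and not only its norm. We write $g\approx g'$ if there is a polynomial $F:\C\to\G$ of moderate degree such that
\[
 F(0)=g,\qquad F(\eps)=g',\qquad F(z)\ \mbox{has moderate cost for }|z|\le1 .
\]
This relation is symmetric (use $g'F(z)^{-1}g$). It is transitive (use $F_2(z)g'^{-1}F_1(z)$). It is compatible with inverses, with products of moderately many factors, with moderate dilations and, by Lemma~\ref{lem:power}, with moderate powers.

Its basic source is the following. Let $w$ be a polynomial map of moderate degree whose values have moderate cost on the polydisc of radius $\eps$ around $\xi$. Then
\begin{equation}\label{near}
 w(\xi)\approx w(\xi')\qquad\mbox{if }\ |\xi'-\xi|_\infty\le\eps^2,
\end{equation}
as the path $F(z)=w(\xi+z(\xi'-\xi)/\eps)$ shows.

\subsection{Envelopes}

Let $J=64L^{18}$ and $j_0=J/4$, and put
\[
 I=\{j\in\mathbb Z:|j-j_0|\le J/8\},\qquad I_0=\{j\in\mathbb Z:|j-j_0|\le J/32\}.
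\]
The functions below are $J$-periodic. We call an error \emph{negligible} if it is at most $\e^{-L^2+\mathcal{O}(L\log L)}$. Such an error is smaller than $\eps^2$.

Let $\mathcal K$ be convolution with the kernel $\cos^{2L^3}(\pi x/J)$, normalized to have mass one. The kernel is even and its mass outside $|x|\le J/64$ is negligible. The range of $\mathcal K$ consists of trigonometric polynomials of degree at most $L^3$. Define, on $[-J/2,J/2]$,
\[
 X=\mathcal K|x|,\qquad \chi=\mathcal K\mathbf 1_{[0,J/2]},\qquad
 u=\mathcal K\mathbf 1_{|x-j_0|\le3J/64},\qquad f_0=\mathcal K\mathbf 1_{|x-j_0|\le J/64}.
\]
The function $X$ is even with values in $[0,J/2]$, and the other three have values in $(0,1]$. Moreover $f_0\ge1/3$ for $|x-j_0|\le J/64$. Up to negligible errors:
\begin{itemize}
\item $X(x)=x$, $\chi(x)=1$ and $\chi(-x)=0$ for $x\in[J/16,7J/16]$;
\item $u=1$ for $|x-j_0|\le J/32$, and $u=0$ for $|x-j_0|\ge J/16$;
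\item $f_0=0$ for $|x-j_0|\ge J/32$.
\end{itemize}

Consider the scalar product $\sum_{j\in I_0}f_0(j)q_1(j)q_2(j)$ on real polynomials of degree less than $p$. Let $\psi$ be the polynomial that represents evaluation at $j_0$. Put $\varphi_j=f_0(j)\psi(j)$ for $j\in I_0$, and $\varphi_j=0$ otherwise. Then
\begin{equation}\label{moments}
 \sum_j\varphi_j\,q(j-j_0)=q(0)\qquad\mbox{for all polynomials } q \mbox{ of degree less than } p .
\end{equation}
We have $\psi(j_0)=\sum_{j\in I_0}f_0(j)\psi(j)^2\ge\psi(j_0)^2/3$, so this sum is at most $3$. Hence $|\varphi_j|\le\sqrt3$, and $|\psi|\le3$ at $p$ consecutive integers near $j_0$. By Lagrange interpolation, $\psi$ and $\psi'$ are bounded by $\e^{\mathcal{O}(L\log L)}$ on $[0,J/2]$.

Now let $f(x)=f_0(x)\,\psi(X(x))$, a trigonometric polynomial of degree at most $L^4$. It is negligible for $|x-j_0|\ge J/32$, and $f(j)-\varphi_j$ is negligible at each integer of the period. Bernstein's inequality then gives $|f|\le2$ on $\mathbb R$. Finally, put $u_j=1$ for $j\in I_0$ and $u_j=u(j)$ otherwise.

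\subsection{The averaging lemma}

We call a polynomial map $w(z,t,x,v)$ into $\G$ \emph{admissible} if it has degree at most $2p^2$, if $w(0,0,x,v)=1$, and if its values have moderate cost for $|z|,|t|\le4$, $|x|\le J$ and $|v|\le1+1/p$.

\begin{lemma}\label{lem:average}
There are points $v_j$ of the unit circle such that, for every admissible $w$ and every $\sigma\in[0,1]$,
\[
 \prod_{j\in I}w\big(f(j+\sigma),u(j+\sigma),j+\sigma,v_j\big)\ \approx\ \prod_{j\in I}w(\varphi_j,u_j,j,v_*).
\]
\end{lemma}

\begin{proof}
The M\"obius map $\mu(y)=(y+v_*)/(1+v_*y)$ preserves the unit disc and the unit circle, and $\mu(0)=v_*$. Let $\tilde\mu$ be its Taylor polynomial of degree $L^3$. On the closed disc, $|\mu-\tilde\mu|\le2\e^{-L^2}$ and $|\mu'|\le2p$. Write $\mathbf e=(f,u)$ and define
\[
 g(x,y)=w\Big(\mathbf e(\tfrac\sigma2+x),\tfrac\sigma2+X(x),\tilde\mu(y\chi(x))\Big)\,
 w\Big(\mathbf e(\tfrac\sigma2-x),\tfrac\sigma2+X(x),\tilde\mu(y\chi(x))\Big)^{-1}.
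\]
As a function of $\zeta=\e^{2\pi ix/J}$ and $y$, it satisfies the hypotheses of Lemma~\ref{lem:orbit}(ii) with $d=2L^8$ and $n=J$.

Since $X$ is even, $g(-x,0)=g(x,0)^{-1}$ and $g(0,0)=g(J/2,0)=1$. The factors of $\prod_{j=0}^{J-1}g(j,0)$ therefore cancel from the middle outwards. By Lemma~\ref{lem:orbit}(ii),
\begin{equation}\label{loop}
 \prod_{j=0}^{J-1}g(j+\tfrac\sigma2,y_j)=1,\qquad y_j=\e^{2\pi ikj/J},\quad k=dp+1 .
\end{equation}
Put $v_j=\mu(y_j)$. By \eqref{near} and the properties of the envelopes,
\[
 g(j+\tfrac\sigma2,y_j)\approx
 \begin{cases}
 w\big(\mathbf e(j+\sigma),j+\sigma,v_j\big) & \mbox{if } j\in I,\\
 w(\varphi_l,u_l,l,v_*)^{-1} & \mbox{if } j=J-l \mbox{ with } l\in I,\\
 1 & \mbox{otherwise.}
 \end{cases}
\]
The indices $l$ occur in decreasing order in \eqref{loop}, and the result follows.
\end{proof}

\section{Constructing the schemes}\label{sec.5}

Let $U_0=\e^{A_1}\cdots\e^{A_m}$. A \emph{regular word} is a product of moderately many stages $\e^{c_1A_1}\cdots\e^{c_mA_m}$ in which every coefficient satisfies $|c_k-1|\le\eta$ and the first stage is $U_0$. An element $g$ is \emph{nearly regular} if $g\approx U$ for some regular word $U$. A product of moderately many nearly regular elements is nearly regular.

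\subsection{Pulses at real times}

Put $G_k=\e^{A_1}\cdots\e^{A_{k-1}}$ and $X_k=G_kA_kG_k^{-1}$. If $U$ is regular, then $\e^{zX_k}U$ is the word $U$ with its $k$th coefficient changed from $1$ to $1+z$. Since $G_k=\e^{X_{k-1}}\cdots\e^{X_1}$, a factor $\e^{cA_k}=G_k^{-1}\e^{cX_k}G_k$ is a product of fewer than $2m$ exponentials of the $X_l$.

Fix a regular word $U$, and write $g^{[\tau]}=U^\tau gU^{-\tau}$. For $V\in\m$, the conjugate $V^{[\tau]}$ is a polynomial in $\tau$ of degree less than $p$. We define the \emph{pulses}
\[
 P_k(\lambda)=\prod_{j\in I}\exp(\lambda\varphi_jX_k)^{[j-j_0]} .
\]
By \eqref{moments}, $P_k(\lambda)=1+\lambda X_k+\mathcal{O}(\lambda^2)$, and the coefficient of $\lambda^r$ lies in $\m^r$. Lemma~\ref{lem:flow} thus gives
\begin{equation}\label{hard}
 \e^{\lambda X_k}=\prod_iP_k(\gamma_i\lambda).
\end{equation}
A single exponential can only be inserted between two copies of $U$, that is, at an integer time. A pulse can be inserted at any real time.

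\begin{lemma}\label{lem:pulse}
Let $n$ be a moderate integer. Let $\tau_1<\tau_2<\cdots$ be real numbers in $[J/2,n-J/2]$ with $\tau_{i+1}-\tau_i\ge J$, and let $|\lambda_i|\le\eta/2$. Then $\big(\prod_iP_{k_i}(\lambda_i)^{[\tau_i]}\big)U^n$ is nearly regular.
\end{lemma}

\begin{proof}
Choose $\sigma_i\in[0,1)$ such that $\tau_i+\sigma_i$ is an integer. The map $w=\exp(\lambda_izX_{k_i})^{[x-j_0]}$ is admissible by Lemma~\ref{lem:power}. Lemma~\ref{lem:average} gives
\[
 P_{k_i}(\lambda_i)^{[\tau_i]}\approx\prod_{j\in I}\exp\big(\lambda_if(j+\sigma_i)X_{k_i}\big)^{[\tau_i+\sigma_i+j-j_0]} .
\]
As $(i,j)$ increases lexicographically, the times on the right are strictly increasing integers in $[1,n-1]$. All the amplitudes are at most $\eta$ in modulus. The resulting product is therefore $U^n$ with at most one coefficient changed in each copy of $U$ after the first, and this is a regular word.
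\end{proof}

\subsection{Inserting a correction}

In the next proposition it is essential that the bound on $R$ is linear in $\alpha+Z\beta$.

\begin{proposition}\label{prop:insert}
There is an absolute constant $C_1$ with the following property. Let $V$ have a representation of size $(\alpha,\beta)$, where $\alpha\ge1$, $\beta$ and $Z>0$ are moderate. There are positive integers $N\le R\le L^{C_1}(\alpha+Z\beta)$ such that, for every regular word $U$ and every $|\xi|\le Z$, the element $U^R\,T(\xi)\,U^R$ is nearly regular, where
\begin{equation}\label{train}
 T(\xi)=\prod_{j\in I}\exp(\xi\varphi_jV)^{[N(j-j_0)]}=1+\xi V+\mathcal{O}(\xi^2).
\end{equation}
\end{proposition}

\begin{proof}
The expansion in \eqref{train} follows from \eqref{moments}.

\medskip\noindent\emph{Step 1: the correction as a product of pulses.}
Rewrite the representation as $V=\sum_id_i\,g_iX_{k_i}g_i^{-1}$, where the $g_i$ are now products of exponentials of the $X_l$. This multiplies $\alpha$ by $\mathcal{O}(m)$. Let $g_i(t)$ be obtained by multiplying all the coefficients in $g_i$ by $t$, and let $V(t)=\sum_id_i\,g_i(t)X_{k_i}g_i(t)^{-1}$. Thus $V(1)=V$.

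Apply Lemma~\ref{lem:flow} to the curve $y\mapsto\prod_ig_i(t)\,\e^{y\xi zd_iX_{k_i}}g_i(t)^{-1}$. This writes $\exp(\xi zV(t))$ as a product of factors $\e^{\lambda X_k}$, in which each $\lambda$ is a linear form in $(z,t)$. The number of factors, plus the sum of the maxima of the $|\lambda|$ over $|z|,|t|\le2$ and $|\xi|\le Z$, is at most $L^{\mathcal{O}(1)}(\alpha+Z\beta)$. Cut each factor into equal parts with $|\lambda|\le\eta/(8p^3)$, and apply \eqref{hard} to each part. We obtain
\begin{equation}\label{pulses}
 \exp\big(\xi zV(t)\big)=\prod_{i=1}^QP_{k_i}\big(\lambda_i(z,t)\big),\qquad Q\le L^{\mathcal{O}(1)}(\alpha+Z\beta).
\end{equation}
The $\lambda_i$ are linear forms with $|\lambda_i|\le\eta/8$ for $|z|,|t|\le2$. Neither $Q$ nor the exponent in its bound depends on $U$ or $\xi$.

\medskip\noindent\emph{Step 2: separating the pulses.}
Put $N=4p^2J(Q+1)$ and $R=NJ$. With $\delta$ and $a$ as in \eqref{pole}, define
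\[
 w(z,t,x,v)=\prod_{i=1}^QP_{k_i}\big(a(v)\lambda_i(z,t)\big)^{[N(x-j_0)+iJ\delta(v)]}.
\]
The polynomial $P_k(\lambda)^{[\tau]}-1$ is divisible by $\lambda$. Its component of degree $r$ has degree at most $r$ in $\lambda$ and less than $r$ in $\tau$. By \eqref{poleprop}, $w$ is therefore a polynomial, also in $v$, and its degree is at most $p(p+2)\le2p^2$. Clearly $w(0,0,x,v)=1$. By Lemma~\ref{lem:power}, its values on the required domain have moderate cost as long as $1/|v|$ is moderate. Lemma~\ref{lem:remove}, with $v_0=0$ and $\varrho=1/(4p)$, removes this restriction. So $w$ is admissible.

\medskip\noindent\emph{Step 3: averaging.}
By \eqref{poleprop} and \eqref{pulses}, $w(z,t,x,v_*)=\exp(\xi zV(t))^{[N(x-j_0)]}$. Since $u_j=1$ whenever $\varphi_j\ne0$, Lemma~\ref{lem:average} with $\sigma=0$ gives
\[
 T(\xi)=\prod_{j\in I}w(\varphi_j,u_j,j,v_*)\approx\prod_{j\in I}w\big(f(j),u(j),j,v_j\big).
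\]
The right-hand side is a product of pulses of amplitude at most $\eta/2$. Their times $N(j-j_0)+iJ\delta(v_j)$ are real and lie in $[-R/8,R/8+N]$. Consecutive times increase by at least $J$, because $1\le\delta(v_j)\le4p^2$. Conjugate by $U^R$ and apply Lemma~\ref{lem:pulse} with $n=2R$.
\end{proof}

\begin{corollary}\label{cor:real}
For every moderate $n$ there is a moderate $S(n)$ with the following property. If $g\approx U$, where $U$ is a regular word with at most $n$ stages, then $g^\tau$ is nearly regular for all moderate real $\tau\ge S(n)$.
\end{corollary}

\begin{proof}
Take $V=\log U$, represented as in Lemma~\ref{lem:power}, and $Z=1$. Since $\sum_j\varphi_j=1$, we have $T(\xi)=U^\xi$. Hence $U^{2R+\xi}$ is nearly regular for $0\le\xi\le1$. Multiply by an integer power of $U$, and use $g^\tau\approx U^\tau$.
\end{proof}

\subsection{Cancelling the splitting error}

\begin{proposition}\label{prop:approx}
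There is a product $W$ of moderately many stages such that $W\approx\e^M$. All its coefficients are nonzero and have argument at most $\arcsin\eta$ in modulus. In one of its stages, all the coefficients are real and at least $L^{-\mathcal{O}(1)}$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:insert} with $U=U_0$ and $V=M-\log U_0$.

\medskip\noindent\emph{Step 1: a representation of $V$ with small coefficients.}
Write $Y(t)=\log D_tU_0=\sum_{r=1}^pt^rY_r$, so that $Y_1=M$. For any $\Lambda\ge2$,
\[
 V=-\sum_{r=2}^pY_r=-\frac1p\sum_{\zeta^p=1}\Big(\sum_{r=2}^p(\Lambda\zeta)^{-r}\Big)Y(\Lambda\zeta).
\]
The inner sum has modulus at most $2\Lambda^{-2}$, and $D_{\Lambda\zeta}U_0$ is a word of length $m$ and height $\Lambda$. By Lemma~\ref{lem:power}, $V$ has a representation of size $(L^{\mathcal{O}(1)}\Lambda,\,L^{\mathcal{O}(1)}/\Lambda)$. Proposition~\ref{prop:insert} therefore applies with
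\[
 R\le Q_0\,(\Lambda+Z/\Lambda),
\]
where $Q_0\ge1$ is moderate and does not depend on $\Lambda$ or $Z$. Choose
\[
 \Lambda=64p^2Q_0,\qquad \tau_0=4\big(Q_0\Lambda+S(1)\big),\qquad Z=16p^2\tau_0 .
\]
Then $R+S(1)\le\tau_0/2$. By Proposition~\ref{prop:insert} and Corollary~\ref{cor:real}, the element
\[
 \Pi(\tau,b)=U_0^{\tau/2}\,T(b\tau)\,U_0^{\tau/2}
 =U_0^{\tau/2-R}\,\big(U_0^R\,T(b\tau)\,U_0^R\big)\,U_0^{\tau/2-R}
\]
is nearly regular for $\tau\in[\tau_0,4p^2\tau_0]$ and $|b|\le4$. Let $n_1$ be a moderate bound for the number of stages of the corresponding regular words.

\medskip\noindent\emph{Step 2: the modified vector field.}
Since $\Pi(0,b)=1$, the map $K(\tau,b)=\tau^{-1}\log\Pi(\tau,b)$ is a polynomial. Its component of degree $r$ has degree at most $r$ in $b$ and less than $r$ in $\tau$. By \eqref{train},
\[
 K(\tau,0)=\log U_0,\qquad K(0,b)=\log U_0+bV .
\]
Put $S=4p^2\tau_0\,S(n_1)$ and
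\[
 \Phi(v)=\exp\Big(S\,K\big(\tau_0\delta(v),a(v)\big)\Big).
\]
Every monomial of $K$ that contains $\tau$ also contains $b$. By \eqref{poleprop}, $\Phi$ is thus a polynomial of degree at most $p(p+1)$, and
\[
 \Phi(v_*)=\exp\big(S(\log U_0+V)\big)=\e^{SM}.
\]
Away from the zeros and the pole of $\delta$ we have
\begin{equation}\label{Phi}
 \Phi(v)=\Pi\big(\tau_0\delta(v),a(v)\big)^{S/(\tau_0\delta(v))}.
\end{equation}
For $|v|=1$ the exponent is real and at least $S(n_1)$, so $\Phi(v)$ is nearly regular by Corollary~\ref{cor:real}.

Formula \eqref{Phi} and Lemma~\ref{lem:power} also show that $\Phi(v)$ has moderate cost for $|v|\le1+1/p$, as long as $1/|v|$ and $1/|v-v_*|$ are moderate. (The other zero of $\delta$, namely $1/v_*$, is at distance at least $1/p^2$ from this disc.) Lemma~\ref{lem:remove}, with $v_0\in\{0,v_*\}$ and $\varrho=1/(4p)$, removes these restrictions.

\medskip\noindent\emph{Step 3: averaging.}
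The map $w(z,t,x,v)=D_t\Phi(v)$ is admissible. Lemma~\ref{lem:average} gives
\[
 \prod_{j\in I}D_{u(j)}\Phi(v_j)\approx\e^{S'M},\qquad S'=S\sum_{j\in I}u_j .
\]
Replace each $\Phi(v_j)$ by its regular word and apply $D_{1/S'}$. Since $u(j)>0$, the arguments of the coefficients do not change. The first stage for $j=j_0$ has all its coefficients equal to $u(j_0)/S'\ge1/(2S')$.
\end{proof}

\subsection{Exact order}

It remains to remove the defect in $W\approx\e^M$. We write it as a word with exponentially small coefficients, and then absorb that word into a forward product.

\begin{lemma}\label{lem:tiny}
Let $\rho:\C\to\G$ be a polynomial of degree at most $d\ge1$ with $\rho(0)=1$. Suppose that $\rho(z)$ is a word of length at most $\ell$ and height at most $H$ for $|z|\le1$. Let $n=dp^2+1$ and $\eps\le3^{-p}$. Then $\rho(\eps)$ is a word of length at most $2n\ell$ and height at most $3nH\eps^{1/p}$.
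\end{lemma}

\begin{proof}
Since $\rho(v^p)-1$ is divisible by $v^p$, the map $F(v)=D_{1/v}\rho(v^p)$ is a polynomial, of degree at most $dp$. For $1/(3n)\le|v|\le1$ it is a word of length at most $\ell$ and height at most $3nH$. Apply Lemma~\ref{lem:remove} with $v_0=0$ and $\varrho=1/3$, and use $\rho(\eps)=D_vF(v)$ for $v=\eps^{1/p}$.
\end{proof}

\begin{lemma}\label{lem:arc}
There is a polynomial $b$ with $b(0)=b(1)=0$ and $|b(\e^{i\phi})-1|\le\eta$ for $\pi/(2p)\le|\phi|\le\pi$. Its degree and $\log\max_{|\zeta|=1}|b(\zeta)|$ are at most $(p/\eta)^{\mathcal{O}(1)}$.
\end{lemma}

\begin{proof}
Let $n_0=8p^2$ and $k(\zeta)=2\sum_{l=1}^{n_0-1}(1-l/n_0)\zeta^l$. On the unit circle $|k|\le n_0$, and $1+\Re k$ is the Fej\'er kernel. On the given arc this kernel is at most $1/(n_0\sin^2(\phi/2))\le1/2$. Hence $q=1+k/(2n_0^2)$ satisfies $|q|^2\le1-1/(4n_0^2)$ on the arc. Moreover $q(0)=1$, $q(1)>1$, and $|q|\le2$ on the circle. Take
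\[
 b(\zeta)=1-q(\zeta)^{l}\big(1-(1-q(1)^{-l})\zeta\big),\qquad l=\lceil8n_0^2\log(2/\eta)\rceil . \qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $W$ from Proposition~\ref{prop:approx}, and let $F$ be a path as in the definition of $\approx$, with $F(0)=\e^M$ and $F(\eps)=W$. Take $b$ from Lemma~\ref{lem:arc}, and put
\[
 n=p\deg b+2p+1,\qquad \omega=\e^{2\pi i/n},\qquad n'=\lfloor n/(4p)\rfloor,\qquad b_j=b(\omega^j).
\]
These data do not depend on $L$. For $n'<j<n-n'$ we have $|b_j-1|\le\eta$. Since $b(0)=0$, the sum of the $b_j$ over a period vanishes. Thus
\[
 \tau:=\sum_{n'<j<n-n'}b_j=-\sum_{|j|\le n'}b_j,\qquad \tau\neq0,\qquad |\arg\tau|\le\arcsin\eta .
\]

\medskip\noindent\emph{Step 1: the defect.}
For an integer $\nu\ge1$, define
\[
 \Theta_-(z)=\prod_{j=-n'}^{-1}\big(D_{b_j/\nu}F(z)\big)^\nu,\qquad
 \Theta_+(z)=\prod_{j=1}^{n'}\big(D_{b_j/\nu}F(z)\big)^\nu,
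\]
\[
 \rho(z)=\Theta_-(z)^{-1}\,\e^{-\tau M}\,\Theta_+(z)^{-1}.
\]
Since $F(0)=\e^M$ and $b_0=0$, we have $\rho(0)=1$. The degree of $\rho$ is moderate. By Lemma~\ref{lem:power}, for $|z|\le1$ the element $\rho(z)$ is a word of moderate length and of height at most $L^{\mathcal{O}(1)}\exp((p/\eta)^{\mathcal{O}(1)})$. All three bounds are \emph{independent of} $\nu$.

By Lemma~\ref{lem:tiny}, $\rho(\eps)$ is a word whose length has a moderate bound that is independent of $\nu$. We take $\nu$ equal to this bound. Inserting zero coefficients where necessary, we can write
\begin{equation}\label{defect}
 \rho(\eps)=\prod_{i=1}^{\nu}\e^{e_{i1}A_1}\cdots\e^{e_{im}A_m},\qquad
 |e_{ik}|\le\e^{-L/p}\,L^{\mathcal{O}(1)}\exp\big((p/\eta)^{\mathcal{O}(1)}\big).
\end{equation}

\medskip\noindent\emph{Step 2: absorbing the defect.}
Let
\[
 \lambda(\zeta)=\zeta\prod_{0<|j|\le n'}\frac{\zeta-\omega^j}{1-\omega^j}.
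\]
This polynomial has degree less than $n/p$, and $|\lambda|\le n^n$ on the unit circle. Define a word $\Theta(\zeta)$ as follows. Start from the $\nu$ copies of $W$ in $(D_{b(\zeta)/\nu}W)^\nu$. In the $i$th copy, add $e_{ik}\lambda(\zeta)$ to the coefficient of $A_k$ in the distinguished stage of Proposition~\ref{prop:approx}.

All the coefficients of $\Theta(\zeta)$ are polynomials of degree less than $n/p$ that vanish at $0$. We have $\Theta(1)=\rho(\eps)$, and the added terms vanish at $\omega^j$ for $0<|j|\le n'$. Lemma~\ref{lem:orbit}(i), applied with $y=\omega^{-n'}$, gives
\[
 \Theta_-(\eps)\,\rho(\eps)\,\Theta_+(\eps)\prod_{n'<j<n-n'}\Theta(\omega^j)=1 .
\]
By the definition of $\rho$, this is the exact identity
\begin{equation}\label{exact}
 \prod_{n'<j<n-n'}\Theta(\omega^j)=\e^{\tau M}.
\end{equation}

\medskip\noindent\emph{Step 3: the choice of $L$.}
In \eqref{exact}, each coefficient to which we have added a term had modulus at least $L^{-\mathcal{O}(1)}$. Take $L=\lceil(mp/\eta)^{C_2}\rceil$, with $C_2$ a sufficiently large absolute constant. Then $\eps\le3^{-p}$, and \eqref{defect} shows that each addition changes its coefficient by a relative amount at most $\eta$. So every coefficient in \eqref{exact} is a product of three nonzero numbers, each with argument at most $\arcsin\eta$ in modulus.

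Apply $D_{1/\tau}$ to \eqref{exact}. We obtain a method with $\Psi_1=\e^M$ in $\G$, that is, a method of order $p$. Its coefficients have arguments at most $4\arcsin\eta\le2\pi\eta<\theta$ in modulus. Its number of stages is at most $n\nu$ times that of $W$, which is $L^{\mathcal{O}(1)}\le(mp/\theta)^C$.
\end{proof}

\section{Concluding remarks}\label{sec.6}

We have shown that a splitting method can be of arbitrary order, have all its coefficients arbitrarily close in angle to the positive real axis, and still use only polynomially many stages. Since the order conditions are exponentially many, counting them does not give the minimal number of stages at high order, even under a sector constraint. By Corollary~\ref{cor:ac}, the same is true within the alternating-conjugate class.

The exponent $C$ given by the proof is very large, and we have made no attempt to reduce it. The schemes constructed here are not meant to compete with optimized methods of moderate order. Finding the best exponent, and finding short methods with the same structure, are natural next problems.

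Our construction perturbs the coefficients of every operator in complex directions. It does not decide whether the same polynomial bound holds when the coefficients of one operator must be real and positive while the others stay in a thin sector. Nor does it address the long time behavior on nonlinear Hamiltonian systems discussed in \cite{BBCE}.

\appendix
\section{Appendix: the lower bound}

Set $A_k=0$ for $k\ge3$, and write $a_j=c_{j1}$ and $b_j=c_{j2}$. The alternating monomial $A_1A_2A_1\cdots$ of degree $p$ must occur in $\Psi_h$, so $2s\ge p$.

The bound $s\ge1/(9\theta)$ is trivial unless $\theta\le\pi/12$, which we now assume. We use a quantitative form of the classical argument against positive coefficients \cite{Sheng,Suzuki}. Let $(x,y)$ run along the polygonal path in $\C^2$ that starts at the origin and has successive increments $(a_1,0),(0,b_1),(a_2,0),\ldots$. The coefficients of $\Psi_1$ are the iterated integrals of this path. Order three therefore implies
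\[
 \int x^2\,dx=\int xy\,dx=\int y^2\,dx=\tfrac13 .
\]
Hence, with $w_j=a_j/2+\sum_{l<j}(a_l-b_l)$,
\[
 0=\int(x-y)^2\,dx=\sum_{j=1}^s\Big(a_jw_j^2+\frac{a_j^3}{12}\Big).
\]
We take real parts. On the one hand, $\sum_j\Re(a_j^3)\ge\cos(3\theta)\sum_j|a_j|^3\ge1/(\sqrt2\,s^2)$, because $\sum_j|a_j|\ge1$. On the other hand, minimizing over $\Re w_j$ gives
\[
 \Re(a_jw_j^2)\ge-\frac{|a_j|\,(\Im w_j)^2}{\cos\theta}.
\]
Here $|\Im w_j|\le2\tan\theta$ and $\sum_j|a_j|\le1/\cos\theta$. Consequently
\[
 \frac1{12\sqrt2\,s^2}\le\frac{4\tan^2\theta}{\cos^2\theta},
\]
and for $\theta\le\pi/12$ this gives $s\ge1/(9\theta)$. \qed

\end{document}
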